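# Optimal growth of frequently hypercyclic holomorphic maps: arbitrary sets of directions and several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Guo and Xie constructed entire curves in $\mathbb P^m$ with $T_h(r)\le\varepsilon r$ that are frequently hypercyclic in countably many prescribed directions. We determine, for every growth rate, exactly which sets of directions can be prescribed. In particular, the infimum of the possible orders is one plus the packing dimension of the set. We also answer their question in several variables for all source and target dimensions. Finally, for $n\le m$ we construct maps $\mathbb C^n\to\mathbb P^m$ of the optimal order two that are frequently hypercyclic for every nonzero translation.

## 1. Introduction

All target manifolds $Y$ are connected, have positive dimension, and carry a Hermitian form $\omega$. On $\mathbb P^m$ and on $\mathbb C^m\subset\mathbb P^m$ we use the Fubini–Study form. The space $\mathcal O(\mathbb C^n,Y)$ has the compact-open topology, which is second countable.

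Put $\tau_ah(z)=h(z+a)$. The map $h$ is *frequently hypercyclic* for $\tau_a$ if $\{p\in\mathbb N:\tau_{pa}h\in U\}$ has positive lower density for every nonempty open $U\subset\mathcal O(\mathbb C^n,Y)$. Write
$$\mathcal F(h)=\{a\in\mathbb C^n\setminus\{0\}: h\text{ is frequently hypercyclic for }\tau_a\}.$$
With $dd^c=\frac{i}{2\pi}\partial\bar\partial$, the characteristic function and the order are
$$T_h(r)=\int_0^r\frac{dt}{t^{2n-1}}\int_{|z|<t}h^*\omega\wedge(dd^c|z|^2)^{n-1},\qquad \rho_h=\limsup_{r\to\infty}\frac{\log T_h(r)}{\log r}.$$

### Previous results

To my knowledge, the best previous results are the following.

- Blasco, Bonilla and Grosse-Erdmann [BBG] constructed entire functions of the optimal order one that are frequently hypercyclic in one direction. By [CGX, Remark 1.4], this extends, still for one direction, to maps $\mathbb C^n\to\mathbb C^m$, and to maps $\mathbb C^n\to\mathbb P^m$ with $n\le m$.
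- Chen, Guo and Xie [CGX, Theorem 1.5] proved that for every countable $E\subset S^1$ and $\varepsilon>0$ there is $h:\mathbb C\to\mathbb P^m$ with $\mathbb R_{>0}E\subset\mathcal F(h)$ and $T_h(r)\le\varepsilon r$. They showed that countability is necessary at this growth rate [CGX, Proposition 1.6]. They asked whether order one is possible for countably many directions, for all maps $\mathbb C^n\to\mathbb C^m$ and $\mathbb C^n\to\mathbb P^m$ [CGX, Question 1.3].
- Guo and Xie [GX2, Theorem D] constructed maps into Oka manifolds with $\mathcal F(h)=\mathbb C^n\setminus\{0\}$, without a growth bound. They asked for the minimal growth of such maps, and for that of frequently hypercyclic curves in other compact targets [GX2, Question 1.14].

### New results

A set is *$x$-separated* if its distinct points are at distance at least $x$. For $F\subset S^1$, let $\mathcal N(F,x)$ be the largest cardinality of an $x$-separated subset of $F$.

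Our first theorem applies to projective manifolds with the following Runge property.

> **(R)** Every holomorphic map to $Y$ from a neighbourhood of a finite union $K$ of disjoint closed discs in $\mathbb C$ is a uniform limit on $K$ of holomorphic maps $\mathbb P^1\to Y$ that agree with it on any prescribed finite subset of $K$.

Property (R) holds for $\mathbb P^m$, and for every projective manifold birational to an algebraically elliptic projective manifold [FL, Corollary 1.8]. By the recent preprint [DGX], it holds for every rationally connected projective manifold. Our proofs use only (R).

**Theorem A.** *Let $Y$ be a projective manifold with property (R), for example $\mathbb P^m$. Let $E\subset S^1$ be any nonempty set, and let $\phi:(0,\infty)\to[1,\infty)$ be any function. The following are equivalent.*

1. *Some $h\in\mathcal O(\mathbb C,Y)$ satisfies $E\subset\mathcal F(h)$ and $T_h(r)=O(r\phi(r))$ as $r\to\infty$.*
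2. *$E$ is a countable union of sets $E_j$, each satisfying $\mathcal N(E_j,1/r)=O(\phi(r))$ as $r\to\infty$.*
3. *For every $\varepsilon>0$, some $h\in\mathcal O(\mathbb C,Y)$ satisfies $\mathbb R_{>0}E\subset\mathcal F(h)$ and*
$$T_h(r)\le\varepsilon r\min\{r,\phi(r)\}\qquad\text{for all }r>0.$$

For $\phi\equiv1$, condition (2) says that $E$ is countable. Thus the case $Y=\mathbb P^m$, $\phi\equiv1$ contains both results of [CGX]. For $\phi(r)=\max\{1,r\}$, we obtain curves with $\mathcal F(h)=\mathbb C\setminus\{0\}$ and $T_h(r)\le\varepsilon r^2$.

The packing dimension $\dim_PE$ is the infimum of the $d>0$ for which (2) holds with $\phi(r)=\max\{1,r^d\}$. Since the order is always at least one (Proposition D below), Theorem A gives
$$\inf\{\rho_h: h\in\mathcal O(\mathbb C,Y),\ E\subset\mathcal F(h)\}=1+\dim_PE.$$

We turn to several variables. A real linear subspace $V\subset\mathbb C^n$ is *totally real* if $V\cap iV=\{0\}$. A projective manifold $Y$ is *algebraically elliptic* if there are an algebraic vector bundle $\mathcal E\to Y$ and a morphism $s:\mathcal E\to Y$ such that, for every $y$, one has $s(0_y)=y$ and $s|_{\mathcal E_y}$ is a submersion at $0_y$. Examples include projective spaces, Grassmannians and projective toric manifolds [AKZ], and smooth cubic hypersurfaces of dimension at least two [KZ].

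**Theorem B.** *Let $n\ge1$ and $\varepsilon>0$. Let $\mathcal V\subset\mathbb C^n$ be a countable union of totally real linear subspaces.*

*(a) For every $m\ge1$ there is $h\in\mathcal O(\mathbb C^n,\mathbb C^m)$ with $\mathcal V\setminus\{0\}\subset\mathcal F(h)$ and $|h(z)|\le\varepsilon e^{\varepsilon|z|}$ for all $z$.*

*(b) For every algebraically elliptic projective manifold $Y$ there is $h\in\mathcal O(\mathbb C^n,Y)$ with $\mathcal V\setminus\{0\}\subset\mathcal F(h)$ and $T_h(r)\le\varepsilon r$ for all $r>0$.*

Real lines are totally real. So Theorem B answers [CGX, Question 1.3] affirmatively in all cases, including $\mathbb P^m$ with $n>m$. It also shows that the countability restriction fails for $n\ge2$: all of $\mathbb R^n\setminus\{0\}$ can be prescribed.

**Theorem C.** *For $1\le n\le m$ and $\varepsilon>0$ there is $h\in\mathcal O(\mathbb C^n,\mathbb P^m)$ with $\mathcal F(h)=\mathbb C^n\setminus\{0\}$ and $T_h(r)\le\varepsilon r^2$ for all $r>0$.*

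The next proposition shows that these rates are optimal, and that "totally real" cannot be dropped from Theorem B. Its first assertion appears in [CGX] for $\mathbb C^m$ and $\mathbb P^m$.

**Proposition D.** *Let $Y$ be projective or $\mathbb C^m$, and let $h\in\mathcal O(\mathbb C^n,Y)$. If $\mathcal F(h)\neq\emptyset$, then $\liminf_{r\to\infty} T_h(r)/r>0$. If $\mathcal F(h)$ contains a circle $S^1a$, then $\liminf_{r\to\infty} T_h(r)/r^2>0$.*

I do not know whether Theorem C holds for $n>m$.

**Sources of ideas.** Summing translates of rational curves comes from [CHX, CGX], and the final rescaling comes from [CGX]. Infinite gluing of rational curves also appears in [MT]. Spreading a net of directions over successive circles goes back to [CS]. Composing sprays is due to Gromov [Gro]. Removing common zeros by Sard's theorem is taken from [GX1].

## 2. Lower bounds

By comparing areas, a closed disc of radius $Mx$ contains at most $(2M+1)^2$ points of an $x$-separated set. Hence
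$$\mathcal N(F,x)\le(2M+1)^2\,\mathcal N(F,Mx).\tag{2.1}$$

**Lemma 2.1.** *Let $h\in\mathcal O(\mathbb C,Y)$ and $\emptyset\ne E\subset S^1\cap\mathcal F(h)$. Then $E=\bigcup_jE_j$, where for each $j$ there is $c_j>0$ such that $T_h(r)\ge c_j\,r\,\mathcal N(E_j,1/r)$ for all large $r$.*

*Proof.* The curve $h$ is nonconstant. So for some $\alpha>0$ the open set
$$U=\Big\{g:\int_{D(0,1/2)}g^*\omega>\alpha\Big\}$$
is nonempty. Let $E_j$ consist of those $\theta\in E$ for which
$$\#\{p\le r:\tau_{p\theta}h\in U\}\ge 2r/j\qquad\text{for all }r\ge j.$$
These sets cover $E$.

Fix $r\ge j$ and a $(j/r)$-separated subset of $E_j$ of largest cardinality. For each $\theta$ in it, at least $r/j$ integers $p\in(r/j,r]$ satisfy $\tau_{p\theta}h\in U$. The resulting points $p\theta$ form a $1$-separated set, so the discs $D(p\theta,1/2)\subset D(0,2r)$ are disjoint. Therefore
$$T_h(4r)\ge(\log2)\,\alpha\,(r/j)\,\mathcal N(E_j,j/r).$$
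Now apply (2.1) with $M=4j$. ∎

This proves (1)⇒(2) in Theorem A. The implication (3)⇒(1) is trivial.

Every $h\in\mathcal O(\mathbb C^n,\mathbb P^M)$ has a holomorphic lift $\tilde h:\mathbb C^n\to\mathbb C^{M+1}\setminus\{0\}$. By Jensen's formula, $T_h(r)$ is the mean of $\log|\tilde h|-\log|\tilde h(0)|$ over the sphere $|z|=r$. If $F=\varphi\tilde h$ with $\varphi$ entire and $\varphi(0)\ne0$, subharmonicity of $\log|\varphi|$ gives
$$T_h(r)\le\max_{|z|=r}\log|F(z)|-\log|F(0)|.\tag{2.2}$$

*Proof of Proposition D.* Hermitian forms on a compact manifold are comparable, so we may assume that $Y\subset\mathbb P^M$ carries the Fubini–Study form. For $a\ne0$ put $h_a(\zeta)=h(\zeta a)$. The restriction map $h\mapsto h_a$ is continuous and surjective, and it intertwines $\tau_{\theta a}$ with $\tau_\theta$. Thus $\theta a\in\mathcal F(h)$ implies $\theta\in\mathcal F(h_a)$.

The function
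$$\psi(z)=\frac1{2\pi}\int_0^{2\pi}\log|\tilde h(e^{it}z)|\,dt-\log|\tilde h(0)|$$
is nonnegative and plurisubharmonic. Its mean over $|z|=r$ is $T_h(r)$, and $\psi(ra)=T_{h_a}(r)$. The submean inequality on $B(ra,r|a|)\subset B(0,2r|a|)$ gives
$$T_{h_a}(r)\le4^nT_h(2|a|r).$$

Apply Lemma 2.1 to $h_a$, with $E=\{1\}$ or $E=S^1$. In the second case some $E_j$ has positive outer measure, so $\mathcal N(E_j,1/r)\ge cr$ for some $c>0$. ∎

## 3. Proof of Theorem A

It remains to prove (2)⇒(3). Throughout this section, $Y$ is projective with property (R), and $m=\dim Y$.

### 3.1. Placing the centres

We use the following lemma of Bayart and Grivaux ([BG, Lemma 2.2]; see also [CGX, Lemma 3.1]). Given positive integers $\nu_k$, there are disjoint sets $A_k\subset\mathbb N$ of positive lower density with $\min A_k\ge\nu_k$, such that $|p-p'|\ge\nu_k+\nu_{k'}$ for distinct $p\in A_k$ and $p'\in A_{k'}$.

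**Lemma 3.1.** *For $k\ge1$, let $F_k\subset S^1$ be nonempty, let $\delta_k>0$, and let $L_k$ be a positive integer. There are disjoint sets $\mathcal B_k\subset\mathbb C$ with the following properties.*

*(a) $|b|\ge2L_k$ for $b\in\mathcal B_k$, and $|b-b'|\ge L_k+L_{k'}$ for distinct $b\in\mathcal B_k$, $b'\in\mathcal B_{k'}$.*

*(b) $n_k(t):=\#\{b\in\mathcal B_k:|b|\le t\}\le t\,\mathcal N(F_k,1/t)/L_k$ for all $t>0$.*

*(c) For each $\theta\in F_k$, the set $\{p\in\mathbb N:\operatorname{dist}(p\theta,\mathcal B_k)\le\delta_k\}$ has positive lower density.*

*Proof.* Take the sets $A_k$ for $\nu_k=2L_k$. Fix $k$ and write $A_k=\{p_1<p_2<\cdots\}$. Then $i\le p_i\le ci$ for some constant $c$. Fix an integer $J\ge(8cL_k/\delta_k+1)^2$.

For $q\ge1$ put $x_q=c(q+1)J$, so that
$$x_q/(2c)\le p_{qJ+i}\le x_q\qquad(1\le i\le J).$$
Choose a maximal $(\delta_k/x_q)$-separated subset $P_q$ of $F_k$. Each of its points has fewer than $J$ others within distance $4cL_k/x_q$. Greedy colouring therefore splits $P_q$ into classes $P_{q,1},\dots,P_{q,J}$, each of which is $(4cL_k/x_q)$-separated. Set
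$$\mathcal B_k=\bigcup_{q\ge1}\bigcup_{i=1}^Jp_{qJ+i}\,P_{q,i}.$$

Points on the same circle about $0$ are $2L_k$-separated. Points on different circles are separated by the choice of the $A_k$. This proves (a).

At most $t/L_k$ of the circles used for $\mathcal B_k$ have radius at most $t$. Each of them carries at most $\mathcal N(F_k,1/t)$ points. This proves (b).

Let $\theta\in F_k$. For every $q$, the point $\theta$ is within $\delta_k/x_q$ of some $P_{q,i}$. Then $\operatorname{dist}(p_{qJ+i}\theta,\mathcal B_k)\le\delta_k$. So the set in (c) has at least $q$ elements in $[1,x_q]$, which proves (c). ∎

### 3.2. Families of rational curves

Fix $y_0\in Y$. Identify a neighbourhood of $y_0$ with $\{w\in\mathbb C^m:|w|<2\}$, so that $y_0=0$. We use two standard facts [Kol, II.3.11 and II.3.5].

- There is $y_1\neq y_0$ such that every $\gamma:\mathbb P^1\to Y$ through $y_0$ and $y_1$ is *very free*, meaning that $\gamma^*TY=\bigoplus\mathcal O(a_i)$ with all $a_i\ge1$.
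- If $H^1(\mathbb P^1,\gamma^*TY\otimes\mathcal O(-3))=0$, then $\operatorname{Hom}(\mathbb P^1,Y)$ is smooth at $\gamma$, and evaluation of the $2$-jet at $\infty$ is a submersion there.

For $W=(w_0,w_1,w_2)\in(\mathbb C^m)^3$, put $\|W\|=\max_i|w_i|$.

**Lemma 3.2.** *Let $U\subset\mathcal O(\mathbb C,Y)$ be nonempty and open. There are $\delta\in(0,1/2]$, $C\ge1$, $r\ge2C/\delta$, and a holomorphic map $\Gamma$ from a neighbourhood of $\mathbb P^1\times\{\|W\|\le\delta\}$ to $Y$, with the following properties.*

*(a) For $|\zeta|\ge r$ and $\|W\|,\|\widetilde W\|\le\delta$, the point $\Gamma(\zeta,W)$ lies in the chart, and*
$$\Gamma(\zeta,W)=w_0+w_1\zeta^{-1}+w_2\zeta^{-2}+G(\zeta,W),$$
$$|G(\zeta,W)|\le C|\zeta|^{-3},\qquad|G(\zeta,W)-G(\zeta,\widetilde W)|\le C|\zeta|^{-3}\|W-\widetilde W\|.$$

*(b) If $f\in\mathcal O(\mathbb C,Y)$ satisfies $f(\zeta)=\Gamma(\zeta,W(\zeta))$ with $\|W(\zeta)\|\le\delta$ for $|\zeta|<r$, then $\tau_xf\in U$ for all $|x|\le\delta$.*

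*Proof.* Choose $g\in U$ and $R,\kappa>0$ such that $U$ contains every curve within $2\kappa$ of $g$ on $\overline D(0,R)$. The Möbius maps $\mu_p(z)=pz/(p+z)$ tend to the identity locally uniformly as $p\to+\infty$, and $\mu_p(\infty)=p$. Take $p>R+3$ so large that, on $\overline D(0,R)$, we have $|\mu_p|<R+1$ and $g\circ\mu_p$ is within $\kappa$ of $g$.

Apply (R) to the map equal to $g$, $y_0$, $y_1$ near $\overline D(0,R+1)$, $\overline D(p,1)$, $\overline D(-p,1)$ respectively. We obtain a rational curve $\gamma_0$ within $\kappa$ of $g$ on the first disc, with $\gamma_0(p)=y_0$ and $\gamma_0(-p)=y_1$. Then $\gamma_1=\gamma_0\circ\mu_p$ is very free, belongs to $U$, and sends $\infty$ to $y_0$.

For small $s\ne0$, the curve $\gamma(\zeta)=\gamma_1(\zeta+s\zeta^3)$ still belongs to $U$. It is $O(\zeta^{-3})$ at infinity, and every summand of $\gamma^*TY$ has degree at least $3$. A local section of the $2$-jet evaluation gives $\Gamma$, with $\Gamma(\cdot,0)=\gamma$ and with $\zeta^3G(\zeta,W)$ holomorphic near $(\infty,0)$. So there is $C$ such that (a) holds for all small $\delta$ and large $r$. By uniform continuity of $\Gamma$, (b) also holds for all small $\delta$ and large $r$. ∎

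The next lemma is known for Oka manifolds [GX2, Lemma 4.1].

**Lemma 3.3.** *If $h\in\mathcal O(\mathbb C,Y)$ and $\theta\in\mathcal F(h)$, then $R\theta\in\mathcal F(h)$ for every $R>0$.*

*Proof.* Given a nonempty open $U$, choose a nonempty open $U'$ and $\delta>0$ with $\tau_{s\theta}U'\subset U$ for $|s|\le\delta$. Let $s_1,\dots,s_J$ be $\delta$-dense in $[0,R]$. Put $t_i=s_i+l_iR$, where the $l_i$ are positive integers. If the $l_i$ are far enough apart, (R) shows that the open set
$$U''=\{g:\tau_{t_i\theta}g\in U'\text{ for all }i\}$$
is nonempty.

Suppose that $\tau_{p\theta}h\in U''$. Choose $i$ with $|R\lceil p/R\rceil-p-s_i|\le\delta$, and put $p'=\lceil p/R\rceil+l_i$. Then $\tau_{p'R\theta}h\in U$. The integers $p$ in question have positive lower density, and $p'=p/R+O(1)$. Hence the integers $p'$ also have positive lower density. ∎

### 3.3. Gluing

Assume (2), with all $E_j$ nonempty. Enumerate as $(U_k,F_k)$ all pairs in which $U_k$ belongs to a countable base of nonempty open sets and $F_k$ is one of the $E_j$. Lemma 3.2 gives $\delta_k,C_k,r_k,\Gamma_k,G_k$. Note that $r_k\ge4C_k\ge4$.

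Take $0<\beta\le2^{-8}$ and integers $L_k$ such that
$$L_k\ge6r_k,\qquad C_k\le\beta L_k^2.\tag{3.1}$$
Their values will be fixed in §3.4. Let $\mathcal B=\bigcup_k\mathcal B_k$ be given by Lemma 3.1. For $b\in\mathcal B_k$ write $C_b=C_k$, and similarly for the other data.

**Interaction estimates.** The discs $D(b,L_b)$ are disjoint. For distinct $b,c\in\mathcal B$ and $x\in D(b,L_b)$, we have $|x-c|\le2|b-c|$. So by (3.1),
$$\sum_{b\ne c}\frac{C_b}{|b-c|^3}\le\frac{8\beta}\pi\int_{|x-c|\ge L_c}\frac{dA(x)}{|x-c|^3}=\frac{16\beta}{L_c}.$$
The discs avoid $D(0,1)$, so the same argument gives
$$\sum_bC_b|b|^{-3}\le16\beta.\tag{3.2}$$
If $c$ is a point of $\mathcal B$ nearest to $z$, then $|z-b|\ge|b-c|/2$ for all $b\in\mathcal B$. Therefore
$$\sum_{b\ne c}\frac{C_b}{|z-b|^3}\le\frac{128\beta}{L_c}\le\frac{\delta_c}4.\tag{3.3}$$
In particular, (3.3) holds for $z\in D(c,3r_c)$.

**Laurent splitting.** Let $r\ge1$. Let $u=\sum a_i\zeta^i$ be holomorphic on $r<|\zeta|<3r$, with values in $\mathbb C^m$ and $|u(\zeta)|\le M|\zeta|^{-3}$. Define
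$$Qu=\sum_{i\le-3}a_i\zeta^i,\qquad Pu=\Big(\sum_{i\ge0}a_i\zeta^i,\ a_{-1},\ a_{-2}\Big).$$
Cauchy's estimates give $|a_i|\le Ms^{-i-3}$ for every $s\in[r,3r]$. Taking $s=r$, we get
$$|Qu(\zeta)|\le2M|\zeta|^{-3},\qquad|(Qu)'(\zeta)|\le8M|\zeta|^{-4}\qquad(|\zeta|\ge2r).\tag{3.4}$$
Taking $s=3r$ for $i=-1,-2$ shows that $|\sum_{i\ge0}a_i\zeta^i|\le5M|\zeta|^{-3}$ on $2r\le|\zeta|<3r$. By the maximum principle,
$$\|Pu(\zeta)\|\le M/r\qquad(|\zeta|<3r).\tag{3.5}$$

**A fixed point.** Let $\mathcal X$ be the set of families $W=(W_b)_{b\in\mathcal B}$ of holomorphic maps $W_b:D(0,3r_b)\to(\mathbb C^m)^3$ with $\|W_b\|\le\delta_b$. It is complete for the metric $\sup_{b,\zeta}\|W_b(\zeta)-\widetilde W_b(\zeta)\|$.

For $W\in\mathcal X$, put $u_b(\zeta)=G_b(\zeta,W_b(\zeta))$ on $r_b<|\zeta|<3r_b$, and define
$$\Psi(W)_c(\zeta)=\Big(\sum_{b\ne c}(Qu_b)(c+\zeta-b),\ 0,\ 0\Big)-Pu_c(\zeta)\qquad(|\zeta|<3r_c).$$
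Here $|c+\zeta-b|\ge L_b\ge2r_b$, and the series converges locally uniformly by (3.2) and (3.4).

By (3.3) and (3.4), the first term has norm at most $\delta_c/2$. By (3.5), the second has norm at most $C_c/r_c\le\delta_c/2$. So $\Psi$ maps $\mathcal X$ to itself. The same estimates applied to differences, using Lemma 3.2(a), show that $\Psi$ has Lipschitz constant at most $\sup_c\delta_c\le1/2$. Let $W$ be its fixed point.

On the open set $\Omega=\mathbb C\setminus\bigcup_b\overline D(b,2r_b)$, put
$$H(z)=\sum_b(Qu_b)(z-b).$$
By (3.3), we have $\sum_bC_b|z-b|^{-3}\le1/4$ on $\Omega$. Since also $|z-b|\ge8$ there, (3.4) gives
$$|H|\le\tfrac12,\qquad|H'(z)|\le8\sum_bC_b|z-b|^{-4}\le1\qquad\text{on }\Omega.\tag{3.6}$$
In particular, $H$ takes values in the chart.

Write $W_c=(w_0,w_1,w_2)$. For $2r_c<|\zeta|<3r_c$, the fixed point equation gives
$$\Gamma_c(\zeta,W_c(\zeta))=w_0+w_1\zeta^{-1}+w_2\zeta^{-2}+u_c(\zeta)=H(c+\zeta).$$
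So there is an entire curve $h:\mathbb C\to Y$ with
$$h=H\ \text{ on }\Omega,\qquad h(c+\zeta)=\Gamma_c(\zeta,W_c(\zeta))\ \text{ for }c\in\mathcal B,\ |\zeta|<3r_c.$$

Let $\theta\in E$ and let $U$ be nonempty and open. Choose $k$ with $\theta\in F_k$ and $U_k\subset U$. By Lemma 3.2(b), $\tau_{p\theta}h\in U$ whenever $\operatorname{dist}(p\theta,\mathcal B_k)\le\delta_k$. Lemmas 3.1(c) and 3.3 now give $\mathbb R_{>0}E\subset\mathcal F(h)$.

### 3.4. Growth

Let $b\in\mathcal B_k$. By Cauchy's estimate for $W_b'$, the area of $h$ on $\overline D(b,2r_b)$ is bounded by a constant depending only on $\Gamma_k,\delta_k,r_k$ and $\omega$. This disc meets $D(0,t)$ only if $|b|\le2t$.

On $\Omega$, (3.6) gives
$$h^*\omega\le c_0\sum_bC_b|z-b|^{-4}\,dA,$$
where $c_0$ depends only on $\omega$ and the chart. Integrate over $\Omega\cap D(0,t)$. A term with $|b|\le2t$ contributes at most $c_0\pi C_b/(4r_b^2)$. A term with $|b|>2t$ contributes at most
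$$16\pi c_0t^2C_b|b|^{-4}\le16\pi c_0\min\{t,t^2\}\,C_b|b|^{-3}.$$
Using (3.2), we obtain
$$\int_{|z|<t}h^*\omega\le\sum_k\alpha_kn_k(2t)+c_1\beta\min\{t,t^2\}.$$
The constants $\alpha_k$ and $c_1$ are independent of $\beta$ and of all the $L_j$.

By (2), (2.1), and the bound $\mathcal N(S^1,1/r)\le2\pi r$ for $r\ge1$, there are constants $M_k$ such that
$$\mathcal N(F_k,1/(2r))\le M_k\min\{r,\phi(r)\}\qquad(r\ge1).$$
Also $n_k(2t)=0$ for $t\le1$. Lemma 3.1(b) and the monotonicity of $\mathcal N$ therefore give
$$T_h(r)\le\Big(\sum_k\frac{2\alpha_kM_k}{L_k}+c_1\beta\Big)\,r\min\{r,\phi(r)\}\qquad(r>0).$$
First choose $\beta$ with $c_1\beta\le\varepsilon/2$. Then choose $L_k\ge2^{k+2}\alpha_kM_k/\varepsilon$ satisfying (3.1). This proves Theorem A. ∎

## 4. Patching entire maps with controlled growth

In several variables we serve one narrow cone of directions at each scale, and we return to each cone along a geometric sequence of scales.

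Write $\langle z,w\rangle=\sum z_i\bar w_i$. Fix $\eta\in(0,1)$ and then $\lambda\ge2/\eta$ such that
$$4\eta(1+\eta)\le e^{-8},\qquad4\sum_{l\ge1}\lambda^{-l}\log(1+4\lambda^l)\le1.$$
Put $R_j=\lambda^j$ for $j\ge1$, and $K=7(\lambda/\eta)^2$.

**Lemma 4.1.** *Let $\rho\in\{1,2\}$, $\sigma>0$ and $s_j=\sigma R_j^\rho$. Let $\xi_j\in\mathbb C^n$ be unit vectors. Let $H_j:\mathbb C^n\to\mathbb C^N$ be entire maps with $|H_j(z)|\le\exp(\sigma|z|^\rho+s_j)$, and with $H_j=0$ whenever $s_j<1$. Then there is an entire map $f$ such that*
$$|f(z)|\le e^{K\sigma|z|^\rho}\ \text{ on }\mathbb C^n,\qquad|f-H_j|\le2e^{-s_j}\ \text{ on }B(R_j\xi_j,\eta R_j)\text{ for every }j.$$

*Proof.* Consider the Bernstein polynomials
$$p_d(w)=\sum_{i=d}^{2d-1}\binom{2d-1}{i}w^i(1-w)^{2d-1-i}.$$
The binomial theorem gives $1-p_d(w)=p_d(1-w)$ and
$$|p_d(w)|\le\big(4|w|(1+|w|)\big)^d,\qquad|p_d(w)|+|1-p_d(w)|\le(1+2|w|)^{2d}.\tag{4.1}$$

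Let $J$ be the first index with $s_J\ge1$. For $j\ge J$ put $\chi_j(z)=p_{\lceil s_j\rceil}(\langle z,\xi_j\rangle/R_j)$. Define
$$f_{J-1}=0,\qquad f_j=(1-\chi_j)f_{j-1}+\chi_jH_j.$$

Let $j\ge J$ and $|z|\le2R_j$. Then $|H_i(z)|\le e^{5s_j}$ for all $i\le j$. For $J\le i\le j$ we have $\lceil s_i\rceil\le2s_i\le2\lambda^{i-j}s_j$. By (4.1) and the choice of $\lambda$,
$$|f_{j-1}(z)|\le e^{5s_j}\prod_{J\le i<j}(1+4\lambda^{j-i})^{4s_i}\le e^{6s_j}.\tag{4.2}$$
Hence $|f_{j-1}-H_j|\le e^{7s_j}$ on $|z|\le2R_j$.

By (4.1), we have $|\chi_j|\le e^{-8s_j}$ on $\overline B(0,\eta R_j)$, and $|1-\chi_j|\le e^{-8s_j}$ on $B(R_j\xi_j,\eta R_j)$. Therefore
$$|f_j-f_{j-1}|\le e^{-s_j}\text{ on }\overline B(0,\eta R_j),\qquad|f_j-H_j|\le e^{-s_j}\text{ on }B(R_j\xi_j,\eta R_j).$$
Since $s_{j+1}\ge s_j+1$ for $j\ge J$, the $f_j$ converge locally uniformly to an entire map $f$, and
$$|f-f_{j-1}|\le2e^{-s_j}<1\quad\text{on }\overline B(0,\eta R_j)\qquad(j\ge J).\tag{4.3}$$

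The ball $B(R_j\xi_j,\eta R_j)$ lies in $B(0,\eta R_{j+1})$. For $j\ge J$, it follows that $|f-H_j|\le e^{-s_j}+2e^{-s_{j+1}}\le2e^{-s_j}$ on this ball. For $j<J$, (4.3) gives $|f-H_j|=|f|\le2e^{-s_J}\le2e^{-s_j}$ on it.

Finally, given $z$, take the least $j\ge J$ with $|z|\le\eta R_j$. If $j=J$, then $|f(z)|\le1$. Otherwise $R_j\le(\lambda/\eta)|z|$, and (4.2) and (4.3) give $|f(z)|\le e^{7s_j}\le e^{K\sigma|z|^\rho}$. ∎

Let $I_\nu$, for $\nu\ge1$, be the set of positive odd multiples of $2^{\nu-1}$. These arithmetic progressions partition the positive integers. Given unit vectors $\theta_\nu$, put
$$\Omega_\nu=\bigcup_{j\in I_\nu}B(R_j\theta_\nu,\eta R_j).$$
It is important that these sets do not depend on the growth parameter.

**Proposition 4.2.** *Let $\rho\in\{1,2\}$ and $\beta>0$. Let $G_\nu:\mathbb C^n\to\mathbb C^N$ be entire maps with $G_\nu(z)=O(e^{\beta|z|^\rho/K})$, where the constants may depend on $\nu$. Then there is an entire map $f$ such that:*

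*(a) $|f(z)|\le\beta e^{\beta|z|^\rho}$ on $\mathbb C^n$;*

*(b) for each $\nu$, $f(z)-G_\nu(z)\to0$ as $z\to\infty$ in $\Omega_\nu$;*

*(c) $|f|\le\beta$ on $\Omega_\nu$ whenever $G_\nu=0$.*

*Proof.* Take $\sigma=\beta/K$. For $j\in I_\nu$ put $\xi_j=\theta_\nu$ and $H_j=(2/\beta)G_\nu$. For each $\nu$, the hypotheses of Lemma 4.1 fail for only finitely many $j\in I_\nu$. Replace those $H_j$ by $0$. Now multiply the map given by the lemma by $\beta/2$. ∎

**Lemma 4.3.** *Let $\Lambda$ be a lattice of full rank in a real subspace $V\subset\mathbb C^n$. Let $a\in V\setminus\{0\}$ satisfy $\big|a/|a|-\theta_\nu\big|\le\eta/4$. For all $r,\delta>0$, the set*
$$\{p\in\mathbb N:\operatorname{dist}(pa,\Lambda)<\delta,\ \ \overline B(pa,r)\subset\Omega_\nu\}\tag{4.4}$$
*has positive lower density.*

*Proof.* The first condition defines a set with bounded gaps, because every orbit of a translation on the compact torus $V/\Lambda$ is uniformly recurrent. For large $j\in I_\nu$, the second condition holds whenever $\big|p|a|-R_j\big|\le\eta R_j/4$. So there is $c>0$ such that (4.4) has at least $cR_j$ elements below $2R_j/|a|$, for all large $j\in I_\nu$. Consecutive values of $R_j$ with $j\in I_\nu$ have constant ratio, and the claim follows. ∎

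For the rest of the paper, fix a finite $(\eta/4)$-dense subset $\Theta$ of the unit sphere of $\mathbb C^n$.

## 5. Proof of Theorem B

**Lemma 5.1.** *Let $Y$ be $\mathbb C^m$ or an algebraically elliptic projective manifold. There are a closed algebraic submanifold $Z$ of some affine space, with $0\in Z$, and morphisms $\pi:Z\to Y$ and $S:Z\times\mathbb C^N\to Z$, with the following properties. Writing $S_t(x)=S(x,t)$, we have $S_0=\mathrm{id}$. Moreover, the maps*
$$z\mapsto\pi\circ S_{q_1(z)}\circ\cdots\circ S_{q_l(z)}(0),$$
*with $l\ge1$ and polynomial maps $q_k:\mathbb C^n\to\mathbb C^N$, are dense in $\mathcal O(\mathbb C^n,Y)$.*

*Proof.* For $Y=\mathbb C^m$, take $Z=Y$, $\pi=\mathrm{id}$ and $S(x,t)=x+t$.

Let $Y$ be projective, with $s:\mathcal E\to Y$ as in the definition of ellipticity. By Jouanolou's lemma [Jou, Lemme 1.5], there is a torsor $\pi:Z\to Y$ under a vector bundle $\mathcal G$ whose total space $Z$ is affine. Embed $Z$ so that it contains $0$.

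Vector bundles on $Z$ are globally generated. Let the sections $\sigma_i$ generate $\pi^*\mathcal E$, and put $s'(x,t')=s(\sum t'_i\sigma_i(x))$. The domain $Z\times\mathbb C^{N'}$ of $s'$ is affine. So the pullback of the torsor by $s'$ is isomorphic to a vector bundle, and its tautological section over $Z\times\{0\}$ extends to a global section. This gives a morphism $S':Z\times\mathbb C^{N'}\to Z$ with $\pi\circ S'=s'$ and $S'(x,0)=x$.

Let the sections $v_i$ generate $\pi^*\mathcal G$, and set
$$S(x,(t',t''))=S'\Big(x+\sum t''_iv_i(x),\,t'\Big).$$
The image of $\partial_tS(x,0)$ contains the vertical tangent space and projects onto $T_{\pi(x)}Y$. Hence it is all of $T_xZ$. Since $Z$ is Stein, this surjection of bundles has a holomorphic right inverse. The inverse function theorem then gives a neighbourhood $\mathcal W$ of the diagonal in $Z\times Z$ and a holomorphic map $t:\mathcal W\to\mathbb C^N$ with $S(x,t(x,x'))=x'$.

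Let $g\in\mathcal O(\mathbb C^n,Y)$ and $r>0$. By Cartan's Theorem B, $g$ lifts to a holomorphic map $g_0:\mathbb C^n\to Z$. Join $g_0$ to the constant map $0$, first through the maps $g_0(uz)$ with $0\le u\le1$, and then through constant maps. A fine subdivision of this path gives $g_0,g_1,\dots,g_l=0$ with $(g_k(z),g_{k-1}(z))\in\mathcal W$ for $|z|\le r$.

The maps $t_k=t(g_k,g_{k-1})$ are holomorphic near $\overline B(0,r)$, and there $g_0=S_{t_1}\circ\cdots\circ S_{t_l}(0)$. Approximate the $t_k$ by polynomials. ∎

We now prove both parts of Theorem B together.

**Step 1: growth parameters.** Extend $S$ to a polynomial map of the ambient spaces. It has no constant term. So there is $\mu\ge2$ such that, for $0<\beta\le1$ and $u\ge0$,
$$|x|,|t|\le\beta e^{\beta u}\ \Longrightarrow\ |S(x,t)|\le\mu\beta e^{\mu\beta u}.\tag{5.1}$$
Put $\beta_k=\min\{\varepsilon,1\}\,\mu^{1-k}$.

**Step 2: periodic models.** Enlarge the given subspaces so that each is the real span of a complex basis of $\mathbb C^n$. Enumerate as $(U_\nu,V_\nu,\theta_\nu)$ all triples consisting of a member of a countable base of nonempty open sets of $\mathcal O(\mathbb C^n,Y)$, one of these subspaces, and a point of $\Theta$.

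Fix $\nu$. Let $e_1,\dots,e_n$ be a complex basis whose real span is $V_\nu$. By Lemma 5.1, choose polynomial maps $q_1,\dots,q_{l_\nu}$ defining an element of $U_\nu$. For $\alpha>0$ put
$$\psi_\alpha\Big(\sum z_ie_i\Big)=\sum\frac{\sin(\alpha z_i)}{\alpha}\,e_i.$$
Set $G_{\nu,k}=q_k\circ\psi_\alpha$ for $k\le l_\nu$, and $G_{\nu,k}=0$ for $k>l_\nu$.

As $\alpha\to0$, the map $\psi_\alpha$ tends to the identity locally uniformly, and its exponential type tends to $0$. So we can fix $\alpha=\alpha_\nu$ such that $G_{\nu,k}(z)=O(e^{\beta_{k+1}|z|/K})$ for all $k$, and
$$g_\nu:=\pi\circ S_{G_{\nu,1}}\circ\cdots\circ S_{G_{\nu,l_\nu}}(0)\in U_\nu.$$
The maps $G_{\nu,k}$ and $g_\nu$ are periodic under the lattice $\Lambda_\nu=(2\pi/\alpha_\nu)\sum\mathbb Ze_i$ of $V_\nu$.

**Step 3: an infinite composition.** For each $k$, apply Proposition 4.2 with $\rho=1$ and $\beta=\beta_{k+1}$ to the family $(G_{\nu,k})_\nu$. Call the resulting map $f_k$. By (5.1) and downward induction on $k$,
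$$|S_{f_k(z)}\circ\cdots\circ S_{f_l(z)}(0)|\le\beta_ke^{\beta_k|z|}\qquad(l\ge k).$$
Let $l\to\infty$ along a subsequence, using Montel's theorem and a diagonal argument. We obtain entire maps $X_k:\mathbb C^n\to Z$ with
$$X_k=S(X_{k+1},f_k),\qquad|X_k(z)|\le\beta_ke^{\beta_k|z|}.\tag{5.2}$$
Put $h=\pi\circ X_1$.

**Step 4: frequent hypercyclicity.** Fix $\nu$ and write $l=l_\nu$. For every $k>l$, Proposition 4.2 gives $|f_k|\le\beta_{k+1}$ on $\Omega_\nu$, and $f_k\to0$ at infinity in $\Omega_\nu$. The induction of Step 3, with $u=0$ in (5.1), gives $|X_k|\le\beta_k$ on $\Omega_\nu$ for $k>l$.

For $k>l+1$ we have $X_{l+1}=S_{f_{l+1}}\circ\cdots\circ S_{f_{k-1}}(X_k)$. Since $S_0=\mathrm{id}$, it follows that $\limsup|X_{l+1}|\le\beta_k$ at infinity in $\Omega_\nu$. As $k$ is arbitrary, $X_{l+1}\to0$ there.

Now $h=\pi\circ S_{f_1}\circ\cdots\circ S_{f_l}(X_{l+1})$. By periodicity, the maps $G_{\nu,k}$ are bounded on each tube $V_\nu+\overline B(0,r)$. Proposition 4.2(b) and uniform continuity on compact sets therefore give
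$$\operatorname{dist}_Y(h(z),g_\nu(z))\to0\quad\text{as }z\to\infty\text{ in }\Omega_\nu\cap\big(V_\nu+\overline B(0,r)\big).\tag{5.3}$$

Let $a\in\mathcal V\setminus\{0\}$ and let $U$ be nonempty and open. Choose $\nu$ with $U_\nu\subset U$, $a\in V_\nu$ and $\big|a/|a|-\theta_\nu\big|\le\eta/4$. Choose $r,\kappa>0$ such that $U$ contains all maps within $2\kappa$ of $g_\nu$ on $\overline B(0,r)$. Then choose $\delta>0$ such that $\tau_xg_\nu$ is within $\kappa$ of $g_\nu$ on this ball whenever $|x|<\delta$.

By periodicity and (5.3), $\tau_{pa}h\in U$ for all large $p$ in the set (4.4), taken with $\Lambda=\Lambda_\nu$. By Lemma 4.3, $a\in\mathcal F(h)$.

**Step 5: growth.** For $Y=\mathbb C^m$ we have $h=X_1$, so (5.2) proves (a).

Let $Y\subset\mathbb P^M$ be projective. Near $X_1(0)$, write $\pi=[P_0:\dots:P_M]$ with polynomials that do not all vanish at that point. By the identity theorem, $F=(P_0,\dots,P_M)\circ X_1$ is an entire multiple of a lift of $h$. Then (2.2) and (5.2) give $T_h(r)=O(r)$ as $r\to\infty$, for the Fubini–Study form and hence for $\omega$.

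Since $T_h(r)=O(r^2)$ near $0$, there is $A>0$ with $T_h(r)\le Ar$ for all $r>0$. For $c>0$, the map $z\mapsto h(cz)$ has characteristic $T_h(cr)$, and its set $\mathcal F$ is $c^{-1}\mathcal F(h)$. Since $\mathcal V$ is a cone, the choice $c=\varepsilon/A$ proves (b). ∎

## 6. Proof of Theorem C

Here the periodic models are theta functions. Put $\sigma=1/K$. Let $q:\mathbb C^n\to\mathbb C^{m+1}$ be a polynomial map, and let $\Lambda=L\,\mathbb Z[i]^n$, where $L>0$ and $\sigma L^2\in\pi\mathbb Z$. Define
$$G(z)=\sum_{b\in\Lambda}e^{\sigma(2\langle z,b\rangle-|b|^2)}\,q(z-b).$$
The term indexed by $b$ has norm $e^{\sigma|z|^2}e^{-\sigma|z-b|^2}|q(z-b)|$. Hence $G$ is entire, $G(z)=O(e^{\sigma|z|^2})$, and $G\to q$ locally uniformly as $L\to\infty$.

For $b,b'\in\Lambda$ we have $2\sigma\operatorname{Im}\langle b,b'\rangle\in2\pi\mathbb Z$. Reindexing the sum therefore gives
$$G(z+b)=e_b(z)G(z),\qquad e_b(z)=e^{\sigma(2\langle z,b\rangle+|b|^2)}\qquad(b\in\Lambda).\tag{6.1}$$
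Note that $|e_b(z)|\to\infty$ as $b\to\infty$, uniformly for bounded $z$.

Enumerate as $(U_\nu,\theta_\nu)$ all pairs consisting of a member of a countable base of nonempty open sets of $\mathcal O(\mathbb C^n,\mathbb P^m)$ and a point of $\Theta$. For each $\nu$, make the following choices.

- Take a nowhere vanishing lift $\tilde g_\nu$ of an element of $U_\nu$.
- Take $r_\nu,\kappa_\nu>0$ such that $[F]\in U_\nu$ for every nowhere vanishing entire map $F$ with $|F-\tilde g_\nu|<3\kappa_\nu$ on $\overline B(0,r_\nu)$.
- Take a series $G_\nu$ as above, with lattice $\Lambda_\nu$, such that $|G_\nu-\tilde g_\nu|<\kappa_\nu$ on this ball.
- Take $\delta_\nu>0$ such that $|\tau_xG_\nu-\tilde g_\nu|<2\kappa_\nu$ on this ball for all $|x|<\delta_\nu$.

Apply Proposition 4.2 to the maps $G_\nu$, with $\rho=2$ and $\beta=1$. It gives $f:\mathbb C^n\to\mathbb C^{m+1}$ with $|f(z)|\le e^{|z|^2}$. Since $n\le m$, the image of $f$ has measure zero. Choose $w\notin f(\mathbb C^n)$, and let $h=[f-w]\in\mathcal O(\mathbb C^n,\mathbb P^m)$.

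Let $a\ne0$ and let $U$ be nonempty and open. Choose $\nu$ with $U_\nu\subset U$ and $\big|a/|a|-\theta_\nu\big|\le\eta/4$. Let $p$ belong to the set (4.4) for $\Lambda_\nu,r_\nu,\delta_\nu$. Write $pa=b+x$ with $b\in\Lambda_\nu$ and $|x|<\delta_\nu$. By (6.1),
$$\frac{f(z+pa)-w}{e_b(z+x)}=G_\nu(z+x)+\frac{(f-G_\nu)(z+pa)-w}{e_b(z+x)}.$$
As $p\to\infty$ in this set, the last term tends to $0$ uniformly on $\overline B(0,r_\nu)$. The left side is a nowhere vanishing lift of $\tau_{pa}h$. So $\tau_{pa}h\in U$ for all large $p$ in the set. By Lemma 4.3, $\mathcal F(h)=\mathbb C^n\setminus\{0\}$.

By (2.2), $T_h(r)=O(r^2)$ as $r\to\infty$, and the same bound holds near $0$. Thus $T_h(r)\le Ar^2$ for some $A>0$ and all $r>0$. The map $z\mapsto h(\sqrt{\varepsilon/A}\,z)$ has the required properties. ∎
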